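# The algebraic K-theory of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Wittich's conjecture that the K-theory spectrum of the proto-exact category of pointed matroids is $\mathbb S\vee H\mathbb Z$. Previously only $K_0$ and $K_1$ were known. The proof rests on a splitting theorem for matroids over any perfect idyll. We use it to determine also the K-theory of matroids over a field and of valuated matroids. A related argument gives the homology, in all degrees, of the deletion complexes of simple, simple binary and simple ternary matroids.

## 1. Introduction

Pointed matroids and strong maps form a proto-exact category $\mathrm{Mat}_*$, with short exact sequences $M|A\to M\to M/A$. Eppolito, Jun and Szczesny [EJS] defined its K-groups $K_n(\mathrm{Mat}_*)=\pi_{n+1}|S_\bullet\mathrm{Mat}_*|$, using the Waldhausen construction of [DK].

### Previous results

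- Eppolito, Jun and Szczesny [EJS] proved that $K_0(\mathrm{Mat}_*)\cong\mathbb Z^2$ and that the stable stem $\pi_n^s$ embeds in $K_n(\mathrm{Mat}_*)$.
- Jun, Sistko and Wright [JSW] constructed the proto-exact category $F\text{-}\mathrm{Mat}_*$ of matroids over a perfect idyll $F$ and computed its $K_0$. They asked what $K_n(\mathrm{Mat}_*)$ contains beyond $\pi_n^s$ [JSW, Remark 5.6].
- Wittich [Wi] proved in October 2026 that $K_1(\mathrm{Mat}_*)\cong\mathbb Z/2$, and conjectured Theorem A below.
- Bruce, Bucciarelli and Zacovic [BBZ] studied the deletion complex of simple matroids, an analogue of Kontsevich's graph complex. By computer they found homology in degrees $0$ and $1$, and no other homology through degree $8$.

### New results

**Theorem A.** The ground set and the rank induce an equivalence of spectra
$$K(\mathrm{Mat}_*)\xrightarrow{\ \simeq\ }\mathbb S\vee H\mathbb Z .$$
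In particular, $K_n(\mathrm{Mat}_*)\cong\pi_n^s$ for every $n\ge1$.

In §2 we define a simplicial category $W_\bullet(F)$ of flagged $F$-matroids and spanning embeddings. All groups below are discrete.

**Theorem B.** For every perfect idyll $F$ there is a homotopy equivalence of spaces
$$K(F\text{-}\mathrm{Mat}_*)\simeq \Omega^\infty\Sigma^\infty(BF^\times_+)\times\Omega|W_\bullet(F)| .$$
The second factor is as follows in two basic cases.

1. For a field $k$ it is Quillen's $K(k)$. Thus
$$K_n(k\text{-}\mathrm{Mat}_*)\cong\pi_n^s(Bk^\times_+)\oplus K_n(k).$$
2. For the tropical hyperfield $\mathbb T_\Gamma$ with value group $\Gamma\subseteq\mathbb R$, whose matroids are the $\Gamma$-valuated matroids, it is the free simplicial abelian group on $B\Gamma$. Thus
$$K_n(\mathbb T_\Gamma\text{-}\mathrm{Mat}_*)\cong\pi_n^s(B\Gamma_+)\oplus\Lambda^n_{\mathbb Z}\Gamma .$$

The $\mathbb F_2$-matroids are the binary matroids. So $K_3$ of binary matroids is $\pi_3^s\oplus K_3(\mathbb F_2)=\mathbb Z/24\oplus\mathbb Z/3$, and Theorem A does not extend to all minor-closed classes.

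**Theorem C.** The rational deletion complex of simple matroids has homology $\mathbb Q$ in degrees $0$ and $1$, and zero in all other degrees. The same holds for simple binary and for simple ternary matroids.

### Method

Mozgovoy treats matroids as a parabelian category [Mo]. There, kernels and cokernels are computed on the underlying pointed sets. The proto-exact structure is therefore canonical, it is controlled by the exact forgetful functor to pointed sets, and it passes to minor-closed classes. We make a similar comparison with pointed sets in K-theory. We show that the fibre of the forgetful map is the K-theory obtained by treating spanning embeddings as weak equivalences.

The argument follows the pattern of Waldhausen's fibration theorem [Wa2]. That theorem does not apply here, because two extensions of a matroid need not have an amalgam. We prove the one case of additivity that is needed by a variant of Quillen's argument [Q, §3] that uses no pushouts.

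We then compute the fibre by adjoining a generic basis adapted to a flag. This construction is functorial for spanning embeddings. A related construction, free coextension, appears in Wittich's computation of $K_1$.

## 2. Preliminaries

### Homotopy theory

We write $|\cdot|$ for the realization of a category or a multisimplicial category. We use the following standard facts.

**(T1)** A natural transformation induces a homotopy. A functor $\Phi$ is a homotopy equivalence if all comma categories $\Phi/y$ are contractible [Q, Theorem A].

**(T2)** A map of bisimplicial sets that is a weak equivalence in each degree is a weak equivalence.

**(T3)** Let $X_\bullet\to Y_\bullet\to Z_\bullet$ be maps of bisimplicial sets with constant composite. Suppose that each $X_p\to Y_p\to Z_p$ is a homotopy fibre sequence and each $Z_p$ is connected. Then the realizations form a homotopy fibre sequence [Wa1, Lemma 5.2].

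**(T4)** For a category $\mathcal C$, let $\mathcal N_p\mathcal C$ be the groupoid of chains of $p$ composable morphisms. There is a natural equivalence $|\mathcal N_\bullet\mathcal C|\to|\mathcal C|$ extending the inclusion $\mathcal N_0\mathcal C\subseteq\mathcal C$ [Wa2, Lemma 1.6.5]. Also, a simplicial object $X_\bullet$ and its edgewise subdivision $[k]\mapsto X_{2k+1}$ have the same realization [Wa2, §1.9].

### Matroids

Fix a perfect idyll $F$. A reader interested only in Theorem A may take $F$ to be the Krasner hyperfield $\mathbb K$. Then $F$-matroids are ordinary matroids and $F^\times$ is trivial.

We omit base points. An $F$-matroid $M$ has a finite ground set $E$ and an underlying matroid with rank function $\operatorname{rk}$. A *monomial bijection* $E\to E'$ is a bijection together with scalars $E\to F^\times$. An isomorphism is a monomial bijection that transports one $F$-matroid to the other.

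For $C\subseteq D\subseteq E$ put $M[C,D]=(M|D)/C$. Let $0_T$ be the rank-zero $F$-matroid on a set $T$. We need only these standard properties (see [JSW, §2]):

- Minors commute with isomorphisms and with passage to the underlying matroid.
- $M[C,D][A,A']=M[C\cup A,C\cup A']$.
- If $T$ consists of loops, then $M/T=M\setminus T$ and $M=(M\setminus T)\oplus0_T$.

An *$n$-flag* on $M$ is a chain of subsets $\varnothing=A_0\subseteq\dots\subseteq A_n=E$. Its *blocks* are the sets $A_i-A_{i-1}$. A basis $B$ is *adapted* to the flag if $|B\cap A_i|=\operatorname{rk}A_i$ for all $i$. Adapted bases always exist.

Let $S_n(F)$ be the groupoid of $F$-matroids with an $n$-flag. An order-preserving map $\theta:[m]\to[n]$ sends $(M,A_\bullet)$ to $M[A_{\theta(0)},A_{\theta(m)}]$, with the flag $A_{\theta(i)}-A_{\theta(0)}$. The assignment $(M,A_\bullet)\mapsto(M[A_i,A_j])_{i\le j}$ is a degreewise equivalence to the Waldhausen construction [DK, Lemma 2.4.9]. Hence
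$$K(F\text{-}\mathrm{Mat}_*)\simeq\Omega|S_\bullet(F)|.$$

A superscript $0$ will denote the rank-zero part of a construction. The simplicial groupoid $S^0_\bullet$ is the bar construction on finite sets and monomial bijections under disjoint union. The Barratt–Priddy–Quillen–Segal theorem [Se, §3] gives
$$\Omega|S^0_\bullet|\simeq\Omega^\infty\Sigma^\infty(BF^\times_+).\tag{1}$$
The forgetful map $u:S_\bullet(F)\to S_\bullet^0$, $M\mapsto0_E$, is a retraction.

### Spanning embeddings

For $X\subseteq E$, call a subset $A\subseteq E$ *$X$-good* if $\operatorname{rk}(A\cap X)=\operatorname{rk}A$.

**Lemma 1.** Let $C\subseteq D$ be $X$-good. Put $N=M[C,D]$ and $X'=X\cap(D-C)$.

(a) $N|X'=(M|X)[C\cap X,D\cap X]$.

(b) A set $A\subseteq D-C$ is $X'$-good in $N$ if and only if $C\cup A$ is $X$-good in $M$.

*Proof.* After contracting $C\cap X$, the elements of $C-X$ are loops. Contracting them is then the same as deleting them, which gives (a).

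Since $C\cap X$ spans $C$, we have
$$\operatorname{rk}_N(A\cap X')=\operatorname{rk}((C\cup A)\cap X)-\operatorname{rk}C.$$
Comparing with $\operatorname{rk}_NA=\operatorname{rk}(C\cup A)-\operatorname{rk}C$ gives (b). ∎

The category $W_n(F)$ has the same objects as $S_n(F)$. A morphism $(M,A_\bullet)\to(M',A'_\bullet)$ is an isomorphism onto $(M'|X,A'_\bullet\cap X)$, for a subset $X$ such that every $A_i'$ is $X$-good. We call these morphisms *spanning embeddings*.

By Lemma 1, $W_\bullet(F)$ is a simplicial category. Let $j:S_\bullet(F)\to W_\bullet(F)$ be the inclusion.

## 3. The splitting theorem

**Theorem 2.** The map $(u,j):|S_\bullet(F)|\to|S^0_\bullet|\times|W_\bullet(F)|$ is a homotopy equivalence.

With (1), this gives the first assertion of Theorem B.

A *$p$-chain* is an $F$-matroid $M$ with subsets $X_0\subseteq\dots\subseteq X_p=E$ such that $X_0$ is spanning. In a $p$-chain, *good* means $X_0$-good.

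Let $Y_{p,n}$ be the groupoid of $p$-chains with an $n$-flag of good sets. Simplicial operators in $n$ act by taking minors. An operator $\theta:[q]\to[p]$ restricts to $X_{\theta(q)}$ and keeps the subsets $X_{\theta(i)}$. A good set is $X_i$-good for every $i$, so Lemma 1 shows that $Y_{\bullet,\bullet}$ is a bisimplicial groupoid.

Sending an object to $M|X_0\to\dots\to M|X_p$ is an equivalence $Y_{p,n}\to\mathcal N_pW_n(F)$. By (T2) and (T4),
$$|Y_{\bullet,\bullet}|\simeq|W_\bullet(F)|.\tag{2}$$
Under (2), the inclusion of $Y_{0,\bullet}=S_\bullet(F)$ corresponds to $j$.

Let $R_{p,n}$ be the groupoid of finite sets carrying both a $p$-flag and an $n$-flag, with flag-preserving monomial bijections. It is bisimplicial by taking differences of members of the flags. Passing to the set $E-X_0$ with its induced flags gives a bisimplicial map $Y_{\bullet,\bullet}\to R_{\bullet,\bullet}$.

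**Proposition 3 (additivity).** For every $p$, the map
$$|Y_{p,\bullet}|\to|S_\bullet(F)|\times|R_{p,\bullet}|,\qquad M\mapsto(M|X_0,\ E-X_0),$$
is a homotopy equivalence.

*Proof.* **Step 1: passage to Q-constructions.** Let $\mathcal Q_p$ be the category of $p$-chains in which a morphism $N\to M$ consists of good sets $C\subseteq D$ in $M$ and an isomorphism of $p$-chains $N\cong M[C,D]$. Composition is defined by Lemma 1(b).

A good $(2k+1)$-flag determines a chain
$$M[A_k,A_{k+1}]\to M[A_{k-1},A_{k+2}]\to\dots\to M[A_0,A_{2k+1}].$$
By Lemma 1(b), this is an equivalence $Y_{p,2k+1}\to\mathcal N_k\mathcal Q_p$. It is simplicial for the edgewise subdivision, so $|Y_{p,\bullet}|\simeq|\mathcal Q_p|$.

In the same way $|R_{p,\bullet}|\simeq|\mathcal R_p|$, where $\mathcal R_p$ is the category of $p$-flagged sets defined using arbitrary subsets $C\subseteq D$. By Lemma 1(a), the map in the proposition corresponds to a functor
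$$\Phi:\mathcal Q_p\to\mathcal Q_0\times\mathcal R_p .$$
By (T1), it suffices to show that each comma category $\Phi/(N,U)$ is contractible.

**Step 2: the comma category.** Transport each object along the two monomial bijections in its structure map to $(N,U)$. This shows that $\Phi/(N,U)$ is equivalent to the following poset $\mathcal P$. Its elements are the tuples
$$x=(C,D;\,C',D';\,M),\qquad C\subseteq D\subseteq E(N),\quad C'\subseteq D'\subseteq U.$$
Here $M$ is an $F$-matroid on $(D-C)\sqcup(D'-C')$, the set $X_0=D-C$ is spanning, and $M|X_0=N[C,D]$. The other $X_i$ are determined by the flag of $U$.

The relation $x_1\le x_2$ means that:

- $C_2\subseteq C_1\subseteq D_1\subseteq D_2$ and $C'_2\subseteq C'_1\subseteq D'_1\subseteq D'_2$;
- the sets $A=(C_1-C_2)\sqcup(C'_1-C'_2)$ and $A'=(D_1-C_2)\sqcup(D'_1-C'_2)$ are good in $M_2$;
- $M_1=M_2[A,A']$.

**Step 3: a contraction.** Define
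$$\lambda(x)=(C,D;\,\varnothing,D';\,M\oplus0_{C'}),\qquad \rho(x)=(C,D;\,\varnothing,\varnothing;\,N[C,D]).$$
The map $\rho$ is clearly order-preserving.

To check $\lambda$, let $x_1\le x_2$, with $A,A'$ as above. The sets $C_1-C_2$ and $A'\sqcup C_2'$ are good in $M_2\oplus0_{C_2'}$. Consider the minor
$$(M_2\oplus0_{C'_2})[\,C_1-C_2,\ A'\sqcup C_2'\,].$$
Every element of $C_1'$ is a loop of this minor. For elements of $C_2'$ this is clear. The elements of $C_1'-C_2'$ lie in the closure of $C_1-C_2$, because $A$ is good.

Contracting these loops gives $M_2[A,A']=M_1$. So the minor equals $M_1\oplus0_{C'_1}$, and $\lambda(x_1)\le\lambda(x_2)$.

Finally, for every $x$,
$$x\ \le\ \lambda(x)\ \ge\ \rho(x)\ \le\ (\varnothing,E(N);\,\varnothing,\varnothing;\,N).$$
The first relation contracts the loops $C'$, and the second restricts to $D-C$. Thus the identity of $\mathcal P$ is homotopic to a constant map. ∎

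*Proof of Theorem 2.* By Proposition 3,
$$|S_\bullet(F)|\to|Y_{p,\bullet}|\to|R_{p,\bullet}|$$
is a homotopy fibre sequence for each $p$. The first map is the iterated degeneracy, and the composite is constant. The base is connected because $R_{p,0}$ is a point. By (T3) we obtain a homotopy fibre sequence
$$|S_\bullet(F)|\to|Y_{\bullet,\bullet}|\to|R_{\bullet,\bullet}|.$$

The proof of Proposition 3 also applies to the class of rank-zero $F$-matroids. It gives a homotopy fibre sequence
$$|S^0_\bullet|\to|Y^0_{\bullet,\bullet}|\to|R_{\bullet,\bullet}|.$$
This maps to the previous sequence, by the identity on the base. Hence the square
$$\begin{array}{ccc}|S^0_\bullet|&\to&|Y^0_{\bullet,\bullet}|\\ \downarrow&&\downarrow\\ |S_\bullet(F)|&\to&|Y_{\bullet,\bullet}|\end{array}$$
is homotopy cartesian.

Each $W_n^0$ has the empty matroid as an initial object, so $|Y^0_{\bullet,\bullet}|\simeq|W^0_\bullet|$ is contractible. Using (2), we get a homotopy fibre sequence of connected spaces
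$$|S^0_\bullet|\to|S_\bullet(F)|\xrightarrow{\,j\,}|W_\bullet(F)|.$$
The first map has the retraction $u$. So $(u,j)$ is an isomorphism on all homotopy groups. ∎

## 4. Proof of Theorem A

Take $F=\mathbb K$, and let $\mathbb N=\{0,1,2,\dots\}$. For $d\in\mathbb N^n$, let $W_n(d)\subseteq W_n(\mathbb K)$ be the full subcategory on which $\operatorname{rk}A_i-\operatorname{rk}A_{i-1}=d_i$ for all $i$. Morphisms preserve these numbers, so $W_n(\mathbb K)$ is the disjoint union of the $W_n(d)$.

**Proposition 4.** Each $W_n(d)$ is contractible.

*Proof.* Fix a set $Z=Z_1\sqcup\dots\sqcup Z_n$ with $|Z_i|=d_i$. Given $(M,A_\bullet)$, we add the elements of $Z_i$ freely to the span of $A_i$.

Precisely, define $M^+$ on $E\sqcup Z$ as follows. For $I\subseteq E$ and $J\subseteq Z$, the set $I\sqcup J$ is independent if there is an injection $\varphi:J\to E-I$ such that

- $\varphi(J\cap Z_i)\subseteq A_i$ for all $i$, and
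- $I\cup\varphi(J)$ is independent in $M$.

This is a matroid, since it is induced from $M$ through a bipartite graph [Ox, Theorem 11.2.12]. Give it the flag $A_i^+=A_i\sqcup Z_1\sqcup\dots\sqcup Z_i$.

We have $M^+|E=M$. An independent subset of $A_i^+$ is matched to an independent subset of $A_i$, so $\operatorname{rk}A_i^+=\operatorname{rk}A_i$. Matching $Z$ block by block to an adapted basis of $M$ shows that $Z$ is an adapted basis of $M^+$. Let $M_Z$ be the free matroid on $Z$, with blocks $Z_i$. We obtain morphisms in $W_n(d)$
$$M\longrightarrow M^+\longleftarrow M_Z.\tag{3}$$

It remains to prove that $M\mapsto M^+$ is a functor. It clearly respects isomorphisms. Let $M=M'|E$ be a spanning embedding. We must show that $(M')^+|(E\sqcup Z)=M^+$.

Every independent set of $M^+$ is independent in $(M')^+$. Conversely, let $I\subseteq E$, and let $\varphi$ witness that $I\sqcup J$ is independent in $(M')^+$. Put $D=I\cup\varphi(J)$, and suppose that $f=\varphi(z)\notin E$ for some $z\in Z_i$.

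The element $f$ lies in the closure of $A_i$ but not in the closure of $D-f$. So some $e\in A_i$ lies outside the closure of $D-f$, and we may redefine $\varphi(z)=e$. Repeating this gives a witness with values in $E$.

Thus a morphism $M\to M'$ extends, by the identity of $Z$, to a morphism $M^+\to(M')^+$. The arrows in (3) are natural, and they connect the identity functor to a constant functor. ∎

By Proposition 4, rank gives a degreewise equivalence from $W_\bullet(\mathbb K)$ to the nerve $[n]\mapsto\mathbb N^n$ of the monoid $\mathbb N$. Hence $|W_\bullet(\mathbb K)|\simeq B\mathbb N\simeq B\mathbb Z$. By Theorem 2,
$$(u,\operatorname{rk}):|S_\bullet(\mathbb K)|\to|S^0_\bullet|\times B\mathbb Z$$
is a homotopy equivalence.

Both components respect direct sums. By (1), they therefore induce a map of connective spectra $K(\mathrm{Mat}_*)\to\mathbb S\vee H\mathbb Z$, which is the map in Wittich's conjecture. We have shown that it is an isomorphism on homotopy groups. This proves Theorem A. ∎

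**Remark.** The proof uses only minors and induction through bipartite graphs, of which adding loops is a special case. So every nonempty class of matroids closed under these operations has the same K-groups as $\mathrm{Mat}_*$. Examples are gammoids and the matroids representable over a fixed infinite field.

## 5. Matroids over a field

A $k$-matroid $M$ on $E$ is the same as a quotient space $V(M)$ of $k^E$. Equivalently, it is a spanning family of vectors $(v_e)_{e\in E}$, up to linear isomorphism. The space $V(M[C,D])$ is canonically $\operatorname{span}(D)/\operatorname{span}(C)$.

Spanning embeddings induce isomorphisms of the spaces $V(M[A_i,A_j])$. So these spaces define a simplicial functor
$$W_\bullet(k)\to iS_\bullet(\mathrm{Vect}_k)$$
to Waldhausen's simplicial groupoid for finite-dimensional vector spaces. The loop space of the realization of the target is Quillen's $K(k)$ [Wa2, §1.9].

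In degree $n$, the target is equivalent to the groupoid of flags $V_1\subseteq\dots\subseteq V_n$. The comma category over such a flag is equivalent to the following category. An object is a finite family $(v_e)_{e\in E}$ in $V_n$, with a flag on $E$ such that the vectors indexed by $A_i$ span $V_i$. A morphism is a block-preserving injection, with scalars, that is compatible with the vectors.

This category is nonempty. Concatenation with a fixed object $v^0$ gives natural morphisms
$$v\to v\sqcup v^0\leftarrow v^0,$$
so it is contractible. Now (T1) and (T2) prove Theorem B(1). ∎

## 6. Valuated matroids

Fix a subgroup $\Gamma\subseteq\mathbb R$. A $\Gamma$-valuated matroid of rank $r$ is a function $\mu:\binom Er\to\Gamma\cup\{-\infty\}$, not identically $-\infty$, taken up to an additive constant [DW]. Its bases are the sets on which it is finite. It must satisfy the exchange axiom: for bases $B,B'$ and $e\in B-B'$, there is $f\in B'-B$ with
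$$\mu(B)+\mu(B')\le\mu(B-e+f)+\mu(B'+e-f).\tag{EX}$$

For a function $w$ on $E$, write $w(B)=\sum_{b\in B}w(b)$. Rescaling by $\gamma:E\to\Gamma$ replaces $\mu(B)$ by $\mu(B)+\gamma(B)$.

A generic element is no longer canonical, because one must specify the sizes of its coefficients. We make this choice in a contractible space of norms, modelled on the Goldman–Iwahori description of the affine building of $GL_r$.

### 6.1 Norms

For a basis $B$, $b\in B$ and $e\in E$, put
$$c_B(e,b)=\mu(B-b+e)-\mu(B),$$
with the value $-\infty$ if $e\in B-b$.

A *weight* is a function $w:E\to\Gamma\cup\{-\infty\}$ that is finite on non-loops. Define another weight by
$$\langle B,w\rangle(e)=\max_{b\in B}\,\bigl(c_B(e,b)+w(b)\bigr).$$
It depends only on $w|_B$, and it agrees with $w$ on $B$.

A basis is *$w$-optimal* if it maximizes $\mu(B)-w(B)$. In a valuated matroid, a basis that cannot be improved by a single exchange is optimal [Mu, §5.2]. In our notation,
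$$B\text{ is }w\text{-optimal}\iff\langle B,w\rangle\le w.\tag{4}$$

A *norm* is a weight $\nu$ such that $\nu=\langle B,\nu\rangle$ for some basis $B$. Such a basis is called *orthogonal* for $\nu$.

**Lemma 5.** If $B$ and $B'$ are $w$-optimal, then $\langle B,w\rangle=\langle B',w\rangle$. For a norm, the orthogonal bases are exactly the optimal bases.

*Proof.* Put $\nu=\langle B,w\rangle$. By (4), $\nu\le w$ and $B$ is $\nu$-optimal. Moreover
$$\mu(B')-\nu(B')\ge\mu(B')-w(B')=\mu(B)-\nu(B).$$
So equality holds. Hence $B'$ is $\nu$-optimal and $\nu=w$ on $B'$. By (4),
$$\langle B',w\rangle=\langle B',\nu\rangle\le\nu=\langle B,w\rangle,$$
and symmetry gives equality. The second assertion follows from the first and (4). ∎

Norms can be transported in three ways.

- **Isomorphisms.** Relabel the elements, and add the rescaling $\gamma$ to $\nu$.
- **Spanning extensions $M\subseteq M'$.** Choose an orthogonal basis $B$ and compute $\langle B,\nu\rangle$ in $M'$. This norm extends $\nu$. Any other orthogonal basis of $M$ has the same value of $\mu-\nu$, so it stays orthogonal by Lemma 5. Hence the result does not depend on $B$.
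- **Minors $N=M[A_i,A_j]$.** Suppose that $\nu$ has an orthogonal basis $B$ adapted to the flag. Put $B_1=B\cap(A_j-A_i)$. The valuation of $N$ is $J\mapsto\mu(J\cup(B-B_1))$, so $B_1$ is optimal in $N$ for the weight $\nu|_{A_j-A_i}$. By Lemma 5, the norm $\langle B_1,\nu\rangle$ on $N$ does not depend on $B$.

Each operation is computed by carrying along an adapted orthogonal basis and the values of the norm on it. So the operations are compatible with composition and with one another.

For a flagged valuated matroid $M$, let $\Delta(M)$ be the simplicial set whose $k$-simplices are the tuples $(\nu_0,\dots,\nu_k)$ of norms with a common adapted orthogonal basis.

**Lemma 6.** $\Delta(M)$ is contractible.

*Proof.* Let $P\subseteq\mathbb R^E$ be the convex hull of the indicator vectors of the adapted bases. The heights $\mu(B)$ define a regular subdivision of $P$. Its cells are the polytopes $P_w$, for $w\in\mathbb R^E$, whose vertices are the bases maximizing $\mu-w$ among adapted bases. The values of $w$ on loops play no role.

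If $\nu$ is a vertex of $\Delta(M)$, then by Lemma 5 the vertices of $P_\nu$ are its adapted orthogonal bases.

We claim that these cells $P_\nu$ cover $P$. Take any cell $P_w$. Subtracting from $w$ a large multiple of $\sum_i\mathbf 1_{A_i}$ does not change $P_w$, and it makes the vertices of $P_w$ optimal among all bases. Then $w$ solves the finite system
$$x(e)-x(b)\ge c_B(e,b),$$
where $B$ runs over the vertices of $P_w$, $b\in B$, and $c_B(e,b)$ is finite.

A solvable system of difference inequalities with constants in $\Gamma$ has a solution $w'$ with values in $\Gamma$. Indeed, the associated weighted digraph has no cycle of positive weight, and we may take $w'(e)$ to be the largest weight of a path ending at $e$.

By (4), all vertices $B$ of $P_w$ are $w'$-optimal. By Lemma 5, they are all orthogonal for the single norm $\nu=\langle B,w'\rangle$. Thus $P_w\subseteq P_\nu$, which proves the claim.

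A finite intersection of cells is empty or convex, and it is nonempty exactly when the cells share a vertex. So $\Delta(M)$ is the simplicial set of ordered simplices in the nerve of the cover $(P_\nu)$. The nerve theorem [Bj, Theorem 10.6] gives $|\Delta(M)|\simeq P$, which is convex. ∎

Let $V_{n,k}$ be the category of pairs $(M,\sigma)$, with $M\in W_n(\mathbb T_\Gamma)$ and $\sigma\in\Delta(M)_k$. Its morphisms are the spanning embeddings that transport one tuple of norms to the other. The transport rules make $V_{\bullet,\bullet}$ a bisimplicial category.

For fixed $n$, forgetting the norms gives, in degree $q$ of the nerve, the projection
$$\coprod_{M_0\to\dots\to M_q}\Delta(M_0)\longrightarrow\coprod_{M_0\to\dots\to M_q}\mathrm{pt}.$$
So Lemma 6 and (T2) give
$$|V_{\bullet,\bullet}|\simeq|W_\bullet(\mathbb T_\Gamma)|.\tag{5}$$

### 6.2 Relative position

Use the model $B\Gamma_k=\Gamma^{k+1}/\Gamma$, where $\Gamma$ acts diagonally. Write $\mathbb N[S]$ for the free commutative monoid on a set $S$.

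Given an object of $V_{n,k}$, choose a common adapted orthogonal basis $B$, and put
$$\tau_i=\sum_{b\in B\cap(A_i-A_{i-1})}[\nu_0(b),\dots,\nu_k(b)]\ \in\ \mathbb N[B\Gamma_k].$$

**Lemma 7.** The tuple $\tau=(\tau_1,\dots,\tau_n)$ does not depend on $B$.

*Proof.* Let $B'\ne B$ be another choice, and take $e,f$ as in (EX). Both $B-e+f$ and $B'+e-f$ are then optimal for every $\nu_j$. Hence
$$\nu_j(f)-\nu_j(e)=\mu(B-e+f)-\mu(B)$$
does not depend on $j$. So $e$ and $f$ have the same class in $B\Gamma_k$.

The intersections of the two new bases with $A_i$ have total size $2\operatorname{rk}A_i$, and each has size at most $\operatorname{rk}A_i$. So both bases are adapted, and $e,f$ lie in the same block.

Thus $B-e+f$ is another choice with the same $\tau$ as $B$. Induct on $|B-B'|$. ∎

By the transport rules, $\tau$ is constant along morphisms. It defines a bisimplicial map
$$\tau:V_{n,k}\to\mathbb N[B\Gamma_k]^n.$$
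The target is discrete, and in the $n$-direction it is the nerve of the monoid $\mathbb N[B\Gamma_k]$.

**Proposition 8.** Every fibre of $\tau$ is contractible.

*Proof.* Represent the given value of $\tau$ by a finite set $Z=Z_1\sqcup\dots\sqcup Z_n$ and vectors $(a_0(z),\dots,a_k(z))\in\Gamma^{k+1}$ for $z\in Z$. The free valuated matroid $M_Z$, with blocks $Z_i$ and norms $a_0,\dots,a_k$, lies in the fibre.

**Construction.** Let $(M,\nu_0,\dots,\nu_k)$ be any object of the fibre, of rank $r$. For $z\in Z_i$ and a non-loop $e\in A_i$, put
$$h(z,e)=\min_j\,\bigl(a_j(z)-\nu_j(e)\bigr).$$
Put $h(z,e)=-\infty$ in all other cases. For $I\subseteq E$ and $J\subseteq Z$ with $|I|+|J|=r$, define
$$\mu^+(I\sqcup J)=\max_{\varphi:J\hookrightarrow E-I}\Bigl(\mu(I\cup\varphi(J))+\sum_{z\in J}h(z,\varphi(z))\Bigr).\tag{6}$$

Valuated matroids are closed under induction through weighted bipartite graphs ([Mu, §5.2]; see also [HLSV, §2]). So (6) defines a valuated matroid $M^+$, and it restricts to $M$ on $E$.

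As in Proposition 4, the flag $A_i^+=A_i\sqcup Z_1\sqcup\dots\sqcup Z_i$ makes $M\to M^+$ a spanning embedding. Let $\nu_j^+$ be the transported norms.

**Claim.** Let $B$ be any common adapted orthogonal basis of $M$. If the maximum in (6) is finite, it is attained by some $\varphi$ with $\varphi(J)\subseteq B$.

To see this, take a maximizing $\varphi$ and put $D=I\cup\varphi(J)$. Suppose that $f=\varphi(z)\notin B$, with $z\in Z_i$. By (EX), there is $b\in B-D$ with
$$\mu(D)\le\mu(D-f+b)+c_B(f,b).$$
In particular $B-b+f$ is a basis. Since $f\in A_i$ and $B$ is adapted, this forces $b\in A_i$.

Orthogonality gives $c_B(f,b)+\nu_j(b)\le\nu_j(f)$ for all $j$. Therefore
$$h(z,f)+c_B(f,b)\le h(z,b).$$
By these two displayed inequalities, redefining $\varphi(z)=b$ does not decrease the value in (6). Repeating this proves the claim.

**Functoriality.** For a morphism given by an inclusion $M\subseteq M'$, apply the claim to $M'$ with $B\subseteq E$. It shows that $(M')^+|(E\sqcup Z)=M^+$.

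Rescaling $M$ by $\gamma$ changes $h(z,e)$ by $-\gamma(e)$, so it changes (6) by $\gamma(I)$. Hence every morphism extends by the identity of $Z$, with trivial scalars on $Z$. Thus $M\mapsto M^+$ is an endofunctor of the fibre.

**The map from $M_Z$.** By the definition of $\tau$, there is a block-preserving bijection $\beta:Z\to B$ such that $a_j(z)-\nu_j(\beta z)$ does not depend on $j$. This common value is $h(z,\beta z)$.

The claim gives $c_B(z,b)=h(z,b)$ in $M^+$. Therefore
$$\nu_j^+(z)=\max_{b\in B}\bigl(h(z,b)+\nu_j(b)\bigr)=a_j(z),$$
since every term is at most $a_j(z)$, with equality for $b=\beta z$.

Taking $\varphi=\beta$ in (6) gives
$$\mu^+(Z)-\nu_j^+(Z)\ge\mu(B)-\nu_j(B).$$
So $Z$ is optimal, and hence orthogonal, for every $\nu_j^+$. It is also adapted. Thus the inclusion $M_Z\to M^+$ is a morphism in the fibre.

The natural zigzag $M\to M^+\leftarrow M_Z$ contracts the fibre. ∎

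*Proof of Theorem B(2).* By (5), Proposition 8 and (T2), $|W_\bullet(\mathbb T_\Gamma)|$ is equivalent to the realization of $[k]\mapsto B(\mathbb N[B\Gamma_k])$.

For any set $S$, the map $B(\mathbb N[S])\to B(\mathbb Z[S])$ is an equivalence. This follows from $B\mathbb N\simeq B\mathbb Z$ by finite products and filtered colimits. Hence
$$\Omega|W_\bullet(\mathbb T_\Gamma)|\simeq|\mathbb Z[B\Gamma_\bullet]|.$$
The homotopy groups of this simplicial abelian group are $H_n(\Gamma;\mathbb Z)$. These equal $\Lambda_{\mathbb Z}^n\Gamma$, because $\Gamma$ is torsion-free abelian. ∎

## 7. Proof of Theorem C

Fix one of the three classes: all matroids, binary matroids or ternary matroids. The rank-$r$ part of the deletion complex of [BBZ] is
$$C^r_k=\bigoplus_N\bigl(\Lambda^k\mathbb Q^{E(N)}\bigr)_{\operatorname{Aut}N}.$$
The sum runs over isomorphism classes of loopless matroids in the class, of rank $r$, with $k$ elements. The differential is the signed sum of the deletions of non-coloops. Only simple matroids contribute, because exchanging two parallel elements is an odd automorphism.

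The full complex is $\bigoplus_rC^r$. The summand $C^0$ is $\mathbb Q$ in degree $0$, so assume $r\ge1$.

Take $F=\mathbb K$, $\mathbb F_2$ or $\mathbb F_3$, according to the class. Binary and ternary representations are unique up to linear isomorphism and rescaling of the vectors (Brylawski–Lucas; see [Ox]). So using $F$-matroids and their automorphisms in the definition gives the same complex.

Let $\mathcal W\subseteq W_1(F)$ be the full subcategory of loopless objects of rank $r$. Write $H_*(\mathcal W;-)$ for the derived functors of the colimit, on functors to $\mathbb Q$-vector spaces. We use the same notation for the hyperhomology of complexes of functors.

**Step 1: spanning sets.** Grade the augmented chain complex of the simplex on $E$ by cardinality. Let $\mathrm{NS}(M)$ be the subcomplex of non-spanning sets, and let $\mathrm{Sp}(M)$ be the quotient. Both are functors on $\mathcal W$, and
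$$\mathrm{Sp}_k(M)=\bigoplus_{N:\ |E(N)|=k}\mathbb Q[\operatorname{Hom}_{\mathcal W}(N,M)]\otimes_{\operatorname{Aut}N}\Lambda^k\mathbb Q^{E(N)}.$$

The automorphism groups are finite, so $\mathrm{Sp}_k$ is a projective functor. The colimit of the complex $\mathrm{Sp}$ is $C^r$. Since the simplex is acyclic,
$$H_k(C^r)\cong H_k(\mathcal W;\mathrm{Sp})\cong H_{k-1}(\mathcal W;\mathrm{NS}).$$

**Step 2: flats.** Let $\mathrm{Fl}(M)$ be the augmented chain complex of the poset of nonempty proper flats, with chains of $m$ flats in degree $m$. A spanning embedding acts by sending a flat to the closure of its image.

Closure maps the poset of nonempty non-spanning sets to this poset of flats. It is left adjoint to the inclusion, hence a homotopy equivalence, and it is natural in $M$. Composing with barycentric subdivision gives a natural quasi-isomorphism $\mathrm{NS}\to\mathrm{Fl}$.

**Step 3: flags of fixed ranks.** For $I\subseteq\{1,\dots,r-1\}$, let $\mathcal W_I$ be the category of objects of $\mathcal W$ equipped with a chain of flats whose set of ranks is $I$. It is the category of elements of the functor that sends $M$ to its set of such chains. Hence
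$$H_*(\mathcal W;\mathrm{Fl}_m)=\bigoplus_{|I|=m}H_*(|\mathcal W_I|;\mathbb Q).$$
We claim that each $|\mathcal W_I|$ has the rational homology of a point.

For $F=\mathbb K$, the category $\mathcal W_I$ is a full subcategory of some $W_{m+1}(d)$ with all $d_i>0$. The contraction (3) stays inside it. Indeed, for $l>i$ we have $\operatorname{rk}A_l>\operatorname{rk}A_i$, so no element of $Z_l$ lies in the closure of $A_i$. Thus $M^+$ is loopless and each $A_i^+$ is a flat.

For $F=\mathbb F_q$, apply the concatenation argument of §5 to families of nonzero vectors. It identifies $|\mathcal W_I|$ with the classifying space of the stabilizer of a flag in $GL_r(\mathbb F_q)$. This group is finite, which proves the claim.

**Step 4: conclusion.** By Step 3, $H_*(\mathcal W;\mathrm{Fl})$ is computed by the complex $\operatorname{colim}\mathrm{Fl}$. This complex has one generator in degree $|I|$ for each $I\subseteq\{1,\dots,r-1\}$, with the simplicial differential. It is acyclic for $r\ge2$, and it is $\mathbb Q$ in degree $0$ for $r=1$.

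By Steps 1 and 2, $C^r$ is acyclic for $r\ge2$, and $C^1$ has homology $\mathbb Q$ in degree $1$ only. This proves Theorem C. ∎
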